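\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\TW}{\overline\nabla}
\newcommand{\R}{\overline R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\left<#1,#2\right>}

\begin{document}

\title[Diameter Rigidity of the Hopf Fibration]{Sub-Riemannian Diameter Rigidity of the Hopf Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sub-Riemannian versions of Cheng's maximal diameter theorem. A complete Sasakian manifold with Tanaka--Webster holomorphic sectional curvature at least $4$ has Carnot--Carath\'eodory diameter $\pi$ only if it is the standard sphere. The same conclusion holds for $K$-contact manifolds of dimension at least five under the sharp lower bound for the orthogonal Ricci curvature. Neither result assumes a bound on the full Ricci tensor.
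\end{abstract}

\maketitle

\section{Introduction}

A complete Riemannian manifold whose Ricci curvature is at least that of the unit sphere has diameter at most $\pi$. Cheng's maximal diameter theorem \cite{Ch} says that only the unit sphere reaches this value.

The diameter bound now has many sub-Riemannian versions (see \cite{Ru,AgLe,LeLiZe,AgBaRi,BaGa,BaGrKuTh,Le}). On Sasakian and $K$-contact manifolds two of them are sharp. One uses the holomorphic sectional curvature and the other uses the orthogonal Ricci curvature. Lee \cite{Le} showed that the two curvature conditions together give a rigid bound for the volume. To our knowledge, the equality case of the diameter bounds has remained open, even when both conditions are assumed. Here we settle it for Sasakian manifolds under either condition alone, and for $K$-contact manifolds under the second one.

Let $M$ be a connected $K$-contact manifold of dimension $2n+1$, with contact form $\eta$, Reeb field $\xi$, and complex structure $J$ on $\D=\ker\eta$. We normalize the metric by $d\eta(X,Y)=2\ip{JX}{Y}$ and $|\xi|=1$. The Carnot--Carath\'eodory distance is denoted by $d$, and $M$ is called complete if $d$ is. Let $\TW$ be the Tanaka--Webster connection and $\R$ its curvature (see Section \ref{Sgeo}). For a unit vector $X$ in $\D$, let $\E_X$ be the orthogonal complement of $X$ and $JX$ in $\D$, and put
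\[
\begin{split}
&H(X)=\ip{\R(X,JX)JX}{X},\qquad \N(X)=(\TW_XJ)X,\\
&\Ric^\perp(X)=\tr_{\E_X}\big(Y\mapsto\ip{\R(Y,X)X}{Y}\big).
\end{split}
\]

The model is the unit sphere $S^{2n+1}\subset\mathbb C^{n+1}$ with $\xi(z)=iz$, the total space of the Hopf fibration. It has $H=4$, $\Ric^\perp=2n-2$, $\N=0$, and diameter $\pi$. We say that $M$ is the standard sphere if there is an isometry onto this model which preserves the contact forms.

\begin{thm}\label{mainH}
Let $M$ be a complete Sasakian manifold such that
\begin{equation}\label{H}
H(X)\geq4\quad\text{for all unit vectors }X\in\D.
\end{equation}
Then $(M,d)$ has diameter at most $\pi$, and equality holds if and only if $M$ is the standard sphere.
\end{thm}

\begin{thm}\label{mainR}
Let $M$ be a complete $K$-contact manifold with $n\geq2$ such that
\begin{equation}\label{R}
\Ric^\perp(X)-|\N(X)|^2\geq2n-2\quad\text{for all unit vectors }X\in\D.
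\end{equation}
Then $(M,d)$ has diameter at most $\pi$, and equality holds if and only if $M$ is the standard sphere.
\end{thm}

The inequalities are known \cite{LeLiZe,AgBaRi,BaGrKuTh,Le}; the rigidity statements are the new part. Other positive lower bounds reduce to these by rescaling $\eta$. Every three-dimensional $K$-contact manifold is Sasakian, so the two theorems give diameter rigidity in all dimensions under the hypotheses of the volume theorem of \cite{Le}. We do not know whether Theorem \ref{mainH} extends to $K$-contact manifolds with $H-|\N|^2\geq4$.

The Riemannian distance is at most $d$. On a Sasakian manifold, the Riemannian curvature of the plane spanned by $X$ and $JX$, called the $\varphi$-sectional curvature, is $H(X)-3$. So we also obtain a Riemannian statement.

\begin{cor}
A complete Sasakian manifold with $\varphi$-sectional curvature at least $1$ and Riemannian diameter $\pi$ is the standard sphere.
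\end{cor}

The K\"ahler analogue of Theorem \ref{mainH} is false. Tsukamoto \cite{Ts} bounded the diameter by $\pi/2$ when $H\geq4$, but a product of $n$ spheres of curvature $4n$ attains this bound. The K\"ahler rigidity theorems for the diameter assume a bound on the bisectional curvature \cite{LiYu,DaSe} or further conditions \cite{ChLeZh,Zh}. Volume rigidity under $H\geq4$ was recently proved in \cite{DaSe2}. The K\"ahler diameter bound for $\Ric^\perp$ in \cite{NiZh} is not attained by $\mathbb{CP}^n$.

We use two ideas from \cite{Le}. The first is to split the Jacobi equation along a geodesic $\gamma$ into the block containing $J\dot\gamma$ and its complement, at the cost of the term $|\N|^2$. The second is to reconstruct the manifold from the tube around a closed Reeb orbit, in the manner of \cite{HeKa}.

To reach that tube we must show that one extremal geodesic forces a full sphere of them. The usual Riemannian argument shows that the excess function of two extremal points vanishes identically. This fails even in the model, where the shortest curves between antipodal points fill only a hypersurface. We apply Bony's degenerate maximum principle \cite{Bo} to one block at a time instead. Under (\ref{R}), this propagates extremal geodesics along a bracket generating distribution. Under (\ref{H}), it produces only a holomorphic sphere, as in the K\"ahler diameter problem (see \cite{ChLeZh}). We then deform that sphere, in the tradition of \cite{Mo,SiYa}, and show that all its small deformations are totally geodesic.

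Section \ref{Sgeo} contains the second variation formula. In Section \ref{SMyers} we recover the diameter bounds and describe a geodesic of length $\pi$. Section \ref{Stube} treats the tube around a closed Reeb orbit, Section \ref{Sprop} the propagation of extremal geodesics, and Section \ref{Slines} the deformation of holomorphic spheres. The theorems are proved in Section \ref{Send}. Standard formulas and two quoted results are collected in the appendix.

\section{$K$-contact Manifolds and the Second Variation}\label{Sgeo}

On a $K$-contact manifold, the flow $\Phi_s$ of $\xi$ preserves $\eta$, $J$, and the metric. Its local quotients are almost K\"ahler, and $M$ is Sasakian when they are K\"ahler. The connection $\TW$ is the pull-back to $\D$ of the Levi-Civita connection of these quotients, extended by $\TW\xi=0$. Its basic properties are listed in Proposition \ref{Acontact}. A prime on a vector field along a curve denotes the $\TW$-derivative.

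Fix $p\in M$ and let $\Sp$ be the unit sphere of $\D_p$. For $v\in\Sp$ and $a\in\mathbb R$, let $\gamma_{v,a}$ be the horizontal curve starting at $p$ whose velocity $u$ satisfies
\[
u'=aJu,\qquad u(0)=v.
\]
Contact structures have no non-constant abnormal curves, so the following facts hold when $M$ is complete (see \cite{AgBaBo}).
\begin{enumerate}
\item Every point is joined to $p$ by a minimizer, and every unit speed minimizer from $p$ is a segment of some $\gamma_{v,a}$.
\item The endpoint map is a submersion at every non-constant horizontal curve.
\item Near an interior point of a minimizer from $p$, each point is reached by a unique minimizer $\gamma_{v,a}|_{[0,r]}$. The triple $(r,v,a)$ is a smooth coordinate system there, and the horizontal gradient of $r=d(p,\cdot)$ is the terminal velocity.
\end{enumerate}

Let $\gamma=\gamma_{v,a}|_{[0,r]}$, and let $Y$ be a horizontal field along $\gamma$ with $Y(0)=0$. Define
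\[
\hat Y=Y+z\xi,\qquad z(t)=2\int_0^t\ip{Y}{Ju},
\]
\[
I(Y)=\int_0^r|Y'|^2-\ip{\R(Y,u)u}{Y}-a\ip{JY}{Y'}-a\ip{(\TW_YJ)Y}{u}.
\]
The fields $\hat Y$ are exactly the variation fields of horizontal curves starting at $p$. This follows by evaluating $d\eta$ on the variation.

\begin{lem}\label{second}
Assume that $\gamma$ is minimizing.
\begin{enumerate}
\item If $\hat Y(r)=0$, then $I(Y)\geq0$. If moreover $a=0$ and $I(Y)=0$, then there is a constant $c$ such that
\begin{equation}\label{Jac}
Y''+\R(Y,u)u=cJu.
\end{equation}
\item If $d_p=d(p,\cdot)$ is smooth near $\gamma(r)$, then
\[
\TW^2d_p(\hat Y(r),\hat Y(r))\leq I(Y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The endpoint map is a submersion at $\gamma$. So there is a family of horizontal curves $c_s:[0,r]\to M$ starting at $p$, with $c_0=\gamma$ and variation field $\hat Y$, such that $s\mapsto c_s(r)$ is a $\TW$-geodesic. Write $\partial_tc=u$ and $\partial_sc=Y+z\xi$ for all $s$, and let $L(s)=\frac12\int|u|^2$. We have $\TW_su=Y'$ and $z(r)=-2\int\ip{JY}{u}$. Therefore
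\[
\frac{dL}{ds}=\int_0^r\big(\ip{Y'}{u}-a\ip{JY}{u}\big)-\frac a2z(r).
\]
Differentiate again at $s=0$, commute $\TW_s$ with $\TW_t$, and integrate by parts. The interior terms containing $\TW_sY$ cancel because $u'=aJu$. The boundary term is $\ip{\TW_sY}{u}-\frac a2\partial_sz$ at $t=r$, which vanishes because $c_s(r)$ is a $\TW$-geodesic. Hence the second derivative of $L$ at $0$ is $I(Y)$.

Now $L(s)\geq d_p(c_s(r))^2/(2r)$, with equality at $s=0$. This gives both inequalities. If $I(Y)=0$ in (1), then $Y$ is $I$-orthogonal to all fields $Z$ with $Z(0)=Z(r)=0$ and $\int\ip{Z}{Ju}=0$. For $a=0$ this is (\ref{Jac}).
\end{proof}

Differentiating $u'=aJu$ identifies the solutions of (\ref{Jac}).

\begin{lem}\label{variation}
Let $(v_s,a_s)$ be a curve with $a_0=0$. The variation field of $\gamma_{v_s,a_s}$ at $s=0$ is $\hat Y$, where $Y$ solves (\ref{Jac}) with $c=\dot a_0$, $Y(0)=0$, and $Y'(0)=\dot v_0$.
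\end{lem}

We write $F(t,v)=\gamma_{v,0}(t)$. These curves are also Riemannian geodesics, so $F(t,v)=\exp_p(tv)$.

\section{Diameter Bounds and Extremal Geodesics}\label{SMyers}

From now on, \emph{Case H} refers to the hypotheses of Theorem \ref{mainH} and \emph{Case R} to those of Theorem \ref{mainR}. Along a geodesic with velocity $u$, let $D$ be the connection on $\E_u$ obtained from $\TW$ by orthogonal projection. For $w\in\E_v$, let $E_w$ be the $D$-parallel field with $E_w(0)=w$.

\begin{prop}\label{Myers}
In both cases, a minimizer $\gamma_{v,a}|_{[0,\ell]}$ has $\ell\leq\pi$. If $\ell=\pi$, then $a=0$ and the following hold.
\begin{enumerate}
\item In Case R, each field $Y=\sin t\,E_w$ solves (\ref{Jac}) for some $c$.
\item In Case H, $\R(Ju,u)u=4Ju$ and $\R(X,u)u=X$ for $X\in\E_u$. In particular $Y=\frac12\sin2t\,Ju$ and $Y=\sin t\,E_w$ solve (\ref{Jac}) with $c=0$.
\end{enumerate}
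\end{prop}

In particular $M$ is compact. The same computations give the following estimates for the two blocks of the Hessian.

\begin{prop}\label{Hess}
Let $x$ be a point near which $d_p$ is smooth, with $r=d_p(x)\in(0,\pi)$, and let $u$ be the terminal velocity of the minimizer to $x$.
\begin{enumerate}
\item In Case R, $\tr_{\E_u}\TW^2d_p\leq(2n-2)\cot r$.
\item In Case H, $\TW^2d_p(V,V)\leq\frac14\sin4r$ for $V=\frac12\sin2r\,Ju+\sin^2r\,\xi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Propositions \ref{Myers} and \ref{Hess}]
Consider Case R. Choose an orthonormal frame $E_i$ of $\E_u$ with $DE_i=\frac a2JE_i$. Since $(Ju)'=\N(u)-au$, we have
\[
E_i'=\tfrac a2JE_i-\ip{E_i}{\N(u)}Ju.
\]
For $Y=fE_i$ we have $z=0$. By Proposition \ref{Acontact}, $\N(u)\in\E_u$ and $\sum_i\N(E_i)=0$. Hence
\begin{equation}\label{blockR}
\sum_iI(fE_i)=\int(2n-2)\Big(f'^2-\frac{a^2}4f^2\Big)-\big(\Ric^\perp(u)-|\N(u)|^2\big)f^2.
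\end{equation}
Take $f=\sin(\pi t/\ell)$ and use Lemma \ref{second}(1). This gives $1+a^2/4\leq\pi^2/\ell^2$. If $\ell=\pi$, then $a=0$ and every $I(fE_i)$ vanishes, which proves Proposition \ref{Myers}(1). Taking $f=\sin t$ on $[0,r]$ and using Lemma \ref{second}(2) proves Proposition \ref{Hess}(1).

In Case H the tensor $J$ is parallel, and
\begin{equation}\label{blockH}
I(fJu+gu)=\int f'^2+g'^2+a(gf'-fg')-H(u)f^2.
\end{equation}
The choice $f=\frac12\sin2t$ and $g=0$ has $z=\sin^2t$, and it proves Proposition \ref{Hess}(2).

Next take $f=\sin(2\pi t/\ell)$ and $g=a\int_0^tf$. Then $\hat Y(\ell)=0$, and (\ref{blockH}) becomes $\int f'^2-(H(u)+a^2)f^2$. So $4+a^2\leq4\pi^2/\ell^2$. If $\ell=\pi$, then $a=0$ and $H(u)=4$ along the whole geodesic.

In that case $u$ minimizes $H$ at each point of the geodesic. If $n\geq2$, Berger's expansion (\ref{Berger}) gives
\[
\ip{\R(X,u)u}{X}+3\ip{\R(JX,u)u}{JX}\geq4
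\]
for all unit $X\in\E_u$. Taking the trace, we get $\Ric^\perp(u)\geq2n-2$ along the geodesic. The argument of Case R uses nothing more, so $\sin t\,E_w$ solves (\ref{Jac}). Since $E_w$ is now $\TW$-parallel, this reads
\[
\sin t\,\big(\R(E_w,u)u-E_w\big)=cJu.
\]
Setting $t=0$ gives $c=0$, so $\R(X,u)u=X$ on $\E_u$. Finally, the operator $\R(\cdot,u)u$ is symmetric and preserves $\E_u$. Hence $Ju$ is an eigenvector, with eigenvalue $H(u)=4$.
\end{proof}

\section{The Tube Around a Closed Reeb Orbit}\label{Stube}

In this section $M$ is a compact $K$-contact manifold. We identify $T_v\Sp$ with $\mathbb RJv\oplus\E_v$ and write $u$ for the velocity of $t\mapsto F(t,v)$. The following two properties, required for all $t\in[0,\pi]$, hold in the model:
\begin{align}
dF_{(t,v)}(Jv)&=\tfrac12\sin2t\,Ju+\sin^2t\,\xi,\label{P1}\\
dF_{(t,v)}(w)&=\sin t\,E_w(t)\quad\text{for all }w\in\E_v.\label{P2}
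\end{align}
The first one produces a closed Reeb orbit.

\begin{lem}\label{closed}
Assume that (\ref{P1}) holds at $e^{\theta J}v$ for all $\theta$. Let $m_\theta=F(\pi/2,e^{\theta J}v)$, and let $u_\theta$ be the velocity of the corresponding geodesic at $m_\theta$. Then
\[
m_\theta=\Phi_\theta(m_0),\qquad u_\theta=e^{-\theta J}d\Phi_\theta(u_0),\qquad\Phi_{2\pi}(p)=p.
\]
\end{lem}

The two together determine the manifold.

\begin{prop}\label{tube}
Assume that (\ref{P1}) and (\ref{P2}) hold for all $v\in\Sp$, and that $(M,d)$ has diameter $\pi$. Then $M$ is the standard sphere.
\end{prop}

\begin{proof}[Proof of Lemma \ref{closed}]
At $t=\pi/2$, (\ref{P1}) gives $\partial_\theta m_\theta=\xi$. It also gives
\[
\TW_\theta u_\theta=\big(\tfrac12\sin2t\,Ju\big)'\big|_{t=\pi/2}=-Ju_\theta.
\]
The first two assertions follow from Proposition \ref{Acontact}(2). Taking $\theta=2\pi$, we see that the isometry $\Phi_{2\pi}$ fixes $m_0$ and $u_0$. So it fixes the geodesic they determine, and this geodesic contains $p$.
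\end{proof}

\begin{proof}[Proof of Proposition \ref{tube}]
By Lemma \ref{closed}, the Reeb orbit $O$ through $p$ is closed. Its Riemannian normal exponential map, in polar coordinates, is
\[
\Psi(s,t,v)=\Phi_s(F(t,v)).
\]
Let $\sigma=\ip{Jv}{\cdot}$ be the standard contact form of $\Sp$. By (\ref{P1}) and (\ref{P2}), the pull-back of the Riemannian metric by $\Psi$ is
\[
dt^2+(ds+\sin^2t\,\sigma)^2+\tfrac14\sin^22t\,\sigma^2+\sin^2t\,\ip{\cdot}{\cdot}_{\E}.
\]
This is the pull-back of the unit sphere metric by $(s,t,v)\mapsto e^{is}(\cos t,\sin t\,v)$. It is non-degenerate for $0<t<\pi/2$. Hence $M$ has sectional curvature $1$ on the image of this region.

The pull-back degenerates at $t=\pi/2$, so every normal geodesic has a focal point of $O$ at that time. Therefore $\Psi(\{t\leq\pi/2\})=M$, and the image of $\{0<t<\pi/2\}$ is dense. Thus $M$ has constant curvature $1$.

On the universal cover $S^{2n+1}$, the Reeb field is a unit Killing field $x\mapsto Ax$. The matrix $A$ is skew-symmetric and orthogonal, so the cover is the standard sphere. Choose $x,y\in M$ with $d(x,y)=\pi$, and a lift $\tilde x$ of $x$. Every lift of $y$ is at distance at least $\pi$ from $\tilde x$. By Proposition \ref{Myers} applied to the sphere, such a lift is the endpoint of a great circle arc of length $\pi$, so it equals $-\tilde x$. Hence the covering is trivial.
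\end{proof}

\section{Propagation of Extremal Geodesics}\label{Sprop}

Assume that we are in Case H or Case R, and that $d(p,q)=\pi$. Let
\[
\K=\{v\in\Sp\,|\,F(\pi,v)=q\}.
\]
By Proposition \ref{Myers}, the minimizers from $p$ to $q$ are exactly the curves $F(\cdot,v)$ with $v\in\K$. So $\K$ is closed and non-empty.

\begin{prop}\label{propagate}
\leavevmode
\begin{enumerate}
\item In Case R, the set $\K$ is invariant under the flow of every smooth vector field $W$ on $\Sp$ with $W(v)\in\E_v$. Moreover, (\ref{P2}) holds for all $v\in\K$.
\item In Case H, the set $\K$ is invariant under the flow of $W(v)=Jv$. Moreover, (\ref{P1}) and (\ref{P2}) hold for all $v\in\K$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $v_0\in\K$, and let $U$ be a small neighborhood of $x_0=F(\pi/4,v_0)$. The functions $r_1=d(p,\cdot)$ and $r_2=d(q,\cdot)$ are smooth on $U$, with values in $(0,\pi)$. Let $u_1$ and $u_2$ be their horizontal gradients, and let $(r_1,v,a)$ be the coordinates of Section \ref{Sgeo}. The excess
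\[
e=r_1+r_2-\pi
\]
is non-negative, and $|u_1+u_2|\leq|de|$. Each point of $Z=\{e=0\}$ lies on a minimizer from $p$ to $q$. So $v\in\K$ and $a=0$ on $Z$, and $x_0\in Z$. Below, $C$ denotes a constant depending on $U$.

In Case R, let $X_j$ be an orthonormal frame of $\E_{u_1}$ on $U$. The subspaces $\E_{u_1}$ and $\E_{u_2}=\E_{-u_2}$ are at distance at most $C|de|$. Since $r_2\geq\pi-r_1$, Proposition \ref{Hess} gives
\[
\sum_j\TW^2e(X_j,X_j)\leq(2n-2)(\cot r_1+\cot r_2)+C|de|\leq C|de|.
\]
Define a smooth section $X$ of $\E_{u_1}$ by
\[
X(x)=\sin r_1\,E_{W(v(x))}(r_1),
\]
where the $D$-parallel field is taken along the minimizer from $p$ to $x$.

In Case H, let $V_i=\frac12\sin2r_i\,Ju_i+\sin^2r_i\,\xi$ and put $X=V_1$. Since $r_2=\pi-r_1+e$, we have $|V_1-V_2|\leq C(e+|de|)$. Proposition \ref{Hess} gives
\[
\TW^2e(X,X)\leq\tfrac14(\sin4r_1+\sin4r_2)+C(e+|de|)\leq C(e+|de|).
\]

Replacing $\TW^2e$ by a coordinate Hessian changes these expressions by at most $C|de|$. So in both cases Bony's principle (Proposition \ref{Bony}) shows that the integral curve $x(s)$ of $X$ through $x_0$ stays in $Z$.

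Let $x\in Z$, and consider the minimizer from $p$ to $q$ through $x$. By Proposition \ref{Myers}, $X(x)=\hat Y(r_1)$, where $Y$ solves (\ref{Jac}) along this minimizer with $Y(0)=0$, $Y'(0)=W(v(x))$, and some constant $c$. By Lemma \ref{variation},
\[
dv(X)=W(v),\qquad da(X)=c\qquad\text{at }x.
\]
Hence $v(x(s))$ is the integral curve of $W$ through $v_0$, and it stays in $\K$ for small $|s|$. As $v_0$ is arbitrary and $\K$ is closed, $\K$ is invariant under the flow of $W$.

Since $a(x(s))=0$, the constant $c$ vanishes at $x_0$. By Lemma \ref{variation} again, $\hat Y(t)=dF_{(t,v_0)}(W(v_0))$. In Case R this is (\ref{P2}), because $W(v_0)$ can be any vector of $\E_{v_0}$. In Case H, both (\ref{P1}) and (\ref{P2}) follow from Proposition \ref{Myers}(2) and Lemma \ref{variation}.
\end{proof}

\section{Deformations of an Extremal Holomorphic Sphere}\label{Slines}

This section is devoted to the local rigidity statement which replaces the missing bound on $\Ric^\perp$ in Case H. The curvature tensor of a K\"ahler manifold is denoted by $R$.

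\begin{prop}\label{lines}
Let $\B$ be a K\"ahler manifold of complex dimension $n\geq2$, not necessarily complete, with $H\geq4$. Let $\Gamma\subset\B$ be an embedded complex curve isometric to the round sphere of curvature $4$. Assume that
\[
H(u)=4,\qquad R(X,u)u=X\quad\text{for }X\in\E_u,
\]
for every unit vector $u$ tangent to $\Gamma$. Let $o\in\Gamma$. Then every unit vector at $o$ sufficiently close to $T_o\Gamma$ is tangent to a totally geodesic complex curve isometric to $\Gamma$.
\end{prop}

\begin{proof}
For a Hermitian holomorphic bundle over a curve, write $\Theta=JR(u,Ju)$ for its curvature. For the tangent bundle this is the Gauss curvature $K$.

\emph{Step 1: the deformations.}
By the Gauss equation (\ref{Gauss}), $\Gamma$ is totally geodesic. By (\ref{Bianchi}), its normal bundle $N$ has $\Theta=2$. The bundle $\mathcal O(1)$, as the square root of $T\Gamma$, also has $\Theta=2$. So $N\otimes\mathcal O(-1)$ is flat, hence trivial, and $N\cong\mathcal O(1)^{n-1}$.

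In particular $H^1(\Gamma,N)=0$. Kodaira's theorem (Proposition \ref{Kodaira}) gives a family of curves $\Gamma_b$, where $b$ ranges over a neighborhood of $0$ in $H^0(\Gamma,N)$. Near $o$, write $\Gamma_b$ as a graph over $\Gamma$ and take the $1$-jet of this graph at $o$. The differential of the resulting map at $b=0$ sends a section of $\mathcal O(1)^{n-1}$ to its $1$-jet at $o$, so it is an isomorphism. Hence every complex line in $T_o\B$ near $T_o\Gamma$ is tangent at $o$ to some $\Gamma_b$ with $b$ small. It remains to show that $\Gamma_b$ is totally geodesic and round.

\emph{Step 2: a pointwise inequality.}
Regard $\psi=H-4\geq0$ as a function on the projectivized tangent bundle of $\B$, and let $\nabla^v$ denote derivatives along its fibers. By (\ref{Berger}), the function $\psi$, its gradient $\nabla^v\psi$, and its fiberwise Hessian all vanish on the compact set of tangent lines of $\Gamma$.

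So there are $\delta>0$ and a neighborhood $\mathcal U$ of this set with two properties. First, $|\nabla^v\psi|<\delta$ on $\mathcal U$. Second, the fiberwise Hessian is at most $1$ within fiber distance $\delta$ of $\mathcal U$. From a point of $\mathcal U$, follow the fiber geodesic in the direction $-\nabla^v\psi$ for the distance $|\nabla^v\psi|$. Taylor's formula gives $0\leq\psi-\frac12|\nabla^v\psi|^2$, that is,
\begin{equation}\label{grad}
|\nabla^v\psi|^2\leq2\psi\quad\text{on }\mathcal U.
\end{equation}
The tangent lines of $\Gamma_b$ lie in $\mathcal U$ when $b$ is small.

\emph{Step 3: two integral relations.}
Let $A$ be the second fundamental form of $\Gamma_b$, and put $|A|=|A(u,u)|$. The curve $\Gamma_b$ is a sphere homologous to $\Gamma$, so its area is $\pi$. By (\ref{Gauss}), its Gauss curvature is $4+\psi-2|A|^2$, where $\psi$ is evaluated on the tangent line. The Gauss--Bonnet formula gives
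\begin{equation}\label{GB}
\int_{\Gamma_b}\psi=2\int_{\Gamma_b}|A|^2.
\end{equation}

The form $A$ is a smooth section of $(T^*\Gamma_b)^{\otimes2}\otimes N_b$, where $N_b$ is the normal bundle. For $b=0$ this bundle has $\Theta=2-8=-6$, so $\Theta\leq-5$ for small $b$. Let $D''A=\nabla_uA+J\nabla_{Ju}A$. By the Codazzi equation (\ref{Codazzi}) and by (\ref{Berger}),
\[
|D''A|=|(R(u,Ju)u)^\perp|=\tfrac14|\nabla^v\psi|.
\]
The Bochner inequality (\ref{Bochner}) and (\ref{grad}) now give
\[
10\int_{\Gamma_b}|A|^2\leq\int_{\Gamma_b}|D''A|^2\leq\frac18\int_{\Gamma_b}\psi.
\]
Together with (\ref{GB}), this forces $A=0$ and $\psi=0$ on $\Gamma_b$. So $\Gamma_b$ is totally geodesic, with Gauss curvature $4$.
\end{proof}

\section{Proofs of Theorems \ref{mainH} and \ref{mainR}}\label{Send}

The diameter bounds are contained in Proposition \ref{Myers}. The standard sphere attains them, since $d$ is at least the Riemannian distance. Conversely, assume that the diameter is $\pi$. By compactness there are points $p,q$ with $d(p,q)=\pi$. By Proposition \ref{tube}, it suffices to prove (\ref{P1}) and (\ref{P2}) for all $v\in\Sp$.

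\begin{proof}[Proof of Theorem \ref{mainR}]
Since $n\geq2$, the distribution $\E=\ker\sigma$ on $\Sp$ is bracket generating. Proposition \ref{propagate} and the Chow--Rashevskii theorem give $\K=\Sp$. So (\ref{P2}) holds for all $v$.

The form $F^*\eta$ vanishes on $\partial_t$ and, by (\ref{P2}), on $\E$. So $F^*\eta=\zeta\sigma$ for some function $\zeta(t,v)$. Evaluating its differential on $w,w'\in\E_v$ gives
\[
\sin^2t\,\ip{JE_w}{E_{w'}}=\zeta\ip{Jw}{w'}.
\]
The map $w\mapsto E_w(t)$ is an isometry between $J$-invariant spaces, so $|\zeta|=\sin^2t$. It is the identity at $t=0$, so $\zeta>0$ for small $t>0$. Hence $\zeta=\sin^2t$ on $[0,\pi]$, and
\[
F^*d\eta=\sin2t\,dt\wedge\sigma+\sin^2t\,d\sigma.
\]

Let $Y$ be the horizontal part of $dF(Jv)$. Evaluating the last identity on $(\partial_t,Jv)$ gives $2\ip{Ju}{Y}=\sin2t$. Evaluating it on $(Jv,w)$ shows that $Y$ is orthogonal to $\E_u$ for $0<t<\pi$. The Gauss lemma gives $\ip{Y}{u}=0$. Since the vertical part of $dF(Jv)$ is $\zeta\xi$, this proves (\ref{P1}).
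\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
By Proposition \ref{propagate}, it suffices to show that $\K=\Sp$. That proposition already gives this when $n=1$. Let $n\geq2$ and fix $v\in\K$. We show that $\K$ contains a neighborhood of $v$, which is enough because $\K$ is closed and $\Sp$ is connected. The circle $e^{\theta J}v$ lies in $\K$, and we use the notation of Lemma \ref{closed}.

\emph{Step 1: the Reeb flow is periodic.}
Let $w\in\E_v$, and let $X(t,\theta)$ be its parallel transport along $t\mapsto F(t,e^{\theta J}v)$. By (\ref{P1}), Proposition \ref{Myers}(2), and (\ref{Bianchi}),
\[
\TW_t\TW_\theta X=\tfrac12\sin2t\,\R(u,Ju)X=-\sin2t\,JX.
\]
Hence $\TW_\theta X=-\sin^2t\,JX$. At $t=\pi/2$ this gives
\[
X(\pi/2,\theta)=e^{-\theta J}d\Phi_\theta(X(\pi/2,0)).
\]
The left side is $2\pi$-periodic in $\theta$, so $d\Phi_{2\pi}$ is the identity on $\E_{u_0}$. It also fixes $u_0$, $Ju_0$, and $\xi$. An isometry is determined by its differential at a point, so $\Phi_{2\pi}$ is the identity of $M$.

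\emph{Step 2: an immersed three-sphere.}
Define $f:S^3\to M$ by
\[
f\big(e^{is}\cos t,e^{i(s+\theta)}\sin t\big)=\Phi_s\big(\exp_p(te^{\theta J}v)\big),\qquad0\leq t\leq\pi/2.
\]
This is well defined and smooth for $t<\pi/2$. By Lemma \ref{closed}, the right side also equals
\[
\Phi_{s+\theta}\big(\exp_{m_0}((t-\pi/2)e^{-\theta J}u_0)\big),
\]
which is well defined and smooth for $t>0$. By (\ref{P1}), $f$ is an isometric immersion of the unit sphere. It intertwines the Hopf action with the Reeb flow.

Let $\tilde M$ be a small disc bundle in the normal bundle of $f$. The circle acts on it through $d\Phi_s$, and the action is free because it is free on $S^3$. The normal exponential map $\tilde M\to M$ is an equivariant local diffeomorphism. Pull back the Sasakian structure and let $\B=\tilde M/S^1$. This is a K\"ahler manifold with $H\geq4$.

The curve $\Gamma=S^3/S^1$ is embedded in $\B$, and it is round of curvature $4$. Away from two points, its tangent plane is spanned by $u$ and $Ju$, so $\Gamma$ is complex. The curvature hypotheses of Proposition \ref{lines} hold for these vectors $u$ by Proposition \ref{Myers}(2). They extend to all unit tangent vectors of $\Gamma$ by the K\"ahler symmetries and continuity.

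\emph{Step 3: nearby geodesics reach $q$.}
Let $o\in\Gamma$ be the image of $(1,0)\in S^3$, so that $T_o\B=\D_p$. Let $v'\in\Sp$ be close to $v$. By Proposition \ref{lines}, the geodesic of $\B$ from $o$ with velocity $v'$ is a great circle in a holomorphic sphere of curvature $4$. It closes at time $\pi$ and bounds a holomorphic disc of area $\pi/2$.

The form $d\eta$ is twice the pull-back of the K\"ahler form. So the horizontal lift of this circle to $\tilde M$ has holonomy $\pm\pi$. This lift is mapped to $F(\cdot,v')$ in $M$. Therefore
\[
F(\pi,v')=\Phi_{\pm\pi}(p)=\Phi_\pi(p)
\]
for all $v'$ near $v$. Taking $v'=v$ shows that $\Phi_\pi(p)=q$. Hence $v'\in\K$.
\end{proof}

\section{Appendix}

The first proposition follows from the description of $\TW$ by local almost K\"ahler quotients (see \cite{Bl}).

\begin{prop}\label{Acontact}
The following hold on a $K$-contact manifold.
\begin{enumerate}
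\item The connection $\TW$ is metric and has torsion $d\eta\otimes\xi$. Its curvature is the pull-back of the curvature of the local quotients.
\item $\TW_\xi J=0$, and $s\mapsto d\Phi_s(w)$ is $\TW$-parallel for each $w\in\D$.
\item For horizontal $X,Y$, the operator $\TW_XJ$ is skew-symmetric, anti-commutes with $J$, and satisfies $(\TW_{JX}J)JY=-(\TW_XJ)Y$. In particular $\N(X)\in\E_X$ and $\N(JX)=-\N(X)$.
\item A Riemannian geodesic with horizontal initial velocity remains horizontal, and its velocity is $\TW$-parallel.
\end{enumerate}
\end{prop}

The next formulas hold on K\"ahler manifolds, and hence for $\R$ on Sasakian manifolds. The first is due to Berger \cite{Be}.

\begin{prop}
Let $u$ be a unit vector and let $X\in\E_u$ be a unit vector. Then
\begin{equation}\label{Berger}
\begin{split}
&H(\cos\theta\,u+\sin\theta\,X)=H(u)-4\theta\ip{R(u,Ju)u}{JX}\\
&\quad+2\theta^2\big(\ip{R(X,u)u}{X}+3\ip{R(JX,u)u}{JX}-H(u)\big)+O(\theta^3),
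\end{split}
\end{equation}
\begin{equation}\label{Bianchi}
R(u,Ju)X=-R(JX,u)u-JR(X,u)u.
\end{equation}
If $u$ is tangent to a complex curve with second fundamental form $A$ and Gauss curvature $K$, then $A$ is complex bilinear and
\begin{equation}\label{Gauss}
K=H(u)-2|A(u,u)|^2,
\end{equation}
\begin{equation}\label{Codazzi}
(R(u,Ju)u)^\perp=J(\nabla_uA+J\nabla_{Ju}A)(u,u).
\end{equation}
For a smooth section $A$ of a Hermitian holomorphic bundle over a closed curve,
\begin{equation}\label{Bochner}
\int|\nabla_uA+J\nabla_{Ju}A|^2\geq-2\int\ip{\Theta A}{A}.
\end{equation}
\end{prop}

Formula (\ref{Bianchi}) is the first Bianchi identity combined with the $J$-invariance of $R$. Stokes' theorem for the one-form $\ip{A}{J\nabla A}$ shows that the two sides of (\ref{Bochner}) differ by $\int|\nabla_uA-J\nabla_{Ju}A|^2$.

We use Bony's maximum principle \cite{Bo} in the following form, which is a special case of \cite[Proposition 4]{BrSc}.

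\begin{prop}\label{Bony}
Let $X_1,\dots,X_k$ be smooth vector fields on an open subset of Euclidean space. Let $e\geq0$ be a smooth function such that
\[
\sum_jD^2e(X_j,X_j)\leq C(e+|De|)
\]
for some constant $C$. Let $x(s)$ be a smooth curve with $\dot x=\sum_jf_j(s)X_j(x)$, where the $f_j$ are smooth. If $e(x(0))=0$, then $e(x(s))=0$ for all $s$.
\end{prop}

\begin{prop}[Kodaira \cite{Ko}]\label{Kodaira}
Let $\Gamma$ be a compact complex submanifold of a complex manifold, with normal bundle $N$ and $H^1(\Gamma,N)=0$. Then there is a holomorphic family of compact complex submanifolds $\Gamma_b$, parametrized by a neighborhood of $0$ in $H^0(\Gamma,N)$, such that $\Gamma_0=\Gamma$ and the infinitesimal displacement at $0$ in the direction $b$ is the section $b$.
\end{prop}

\end{document}
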